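\documentclass{amsart}

\usepackage{amsmath, amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{const}[theorem]{Construction}
\newtheorem*{convention}{Conventions}

\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\sm}{\setminus}

\begin{document}
\title{Triple linking numbers and the double exterior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davis, Nagel, Orson and Powell proved that four conditions on a pair of links with equal linking numbers are equivalent: having homeomorphic surface systems, having the same total Milnor invariant, having exteriors that are bordant over $B\Z^n$, and having the same peripheral data modulo the third term of the lower central series. We give a short proof. Stokes' theorem on a square identifies the difference of the total Milnor invariants with the set of classes in $H_3(\Z^n)$ carried by the union of the two exteriors. Poincar\'e duality and a cup product relation connect this set to the lower central series.
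\end{abstract}

\maketitle

\section{Introduction}

Let $L=K_1\cup\dots\cup K_n$ be an ordered, oriented link in $S^3$, with exterior $X$ and group $\pi=\pi_1(X)$. Milnor's triple linking numbers~\cite{Mil57} are residue classes modulo linking numbers. Mellor and Melvin~\cite{MM03} showed how to read off integer representatives $m_{ijk}-t_{ijk}$ from a \emph{surface system}, a collection of surfaces in general position bounded by the $K_i$. Davis, Nagel, Orson and Powell assembled these integers into one invariant $\mu(L)$, which lies in a quotient $\mathcal M=\bigwedge^3\Z^n/V$ determined by the linking numbers; see Section~\ref{sec:systems}. Our purpose is to give a short proof of their theorem on what $\mu(L)$ measures. Primes denote the objects attached to a second link $L'$.

\begin{theorem}[{\cite[Theorem 1.1]{DNOP}}]\label{thm:main}
For links $L$ and $L'$ with equal pairwise linking numbers, the following conditions are equivalent.
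\begin{enumerate}[(a)]
\item Some surface system for $L$ is homeomorphic to one for $L'$.
\item $\mu(L)=\mu(L')$ in $\mathcal M$.
\item The exteriors $X$ and $X'$, with their canonical maps to $B\Z^n$, are bordant rel.\ boundary over $B\Z^n$.
\item For suitable basings of $L$ and $L'$, there is an isomorphism $\pi/\pi_3\to\pi'/\pi'_3$ that takes each meridian $\mu_r$ to $\mu_r'$ and each zero-framed longitude $\lambda_r$ to $\lambda_r'$.
\end{enumerate}
\end{theorem}

Here $\pi_1=\pi$ and $\pi_{k+1}=[\pi,\pi_k]$. A \emph{basing} consists of a base point in $X$ and a path from it to each boundary torus $T_r$; it makes the oriented meridians and longitudes into elements of $\pi$. We also prove that $\mu(L)$ is well defined, and we recover the second theorem of~\cite{DNOP}.

\begin{corollary}[{\cite[Theorem 1.2]{DNOP}}]\label{cor:four}
If these conditions hold, then there is an isomorphism $\pi/\pi_4\to\pi'/\pi'_4$ that takes each $\mu_r$ to $\mu_r'$.
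\end{corollary}

\subsection{The double exterior}

Write $H=\Z^n$, with basis $\e_1,\dots,\e_n$, and $\T=\R^n/\Z^n=BH$, so that $H_p(\T)=\bigwedge^pH$. The meridians form a basis of $H_1(X)$. The canonical map $f_L\colon X\to\T$ is defined up to homotopy by $\mu_r\mapsto\e_r$.

Identify $\partial X$ with $\partial X'$ by matching meridians and longitudes. This identification is unique up to isotopy. The \emph{double exterior} is the closed $3$--manifold
\[ M=-X\cup\big(\partial X\times[0,1]\big)\cup X'. \]
Call a map $f\colon M\to\T$ \emph{admissible} if it sends the class of the $r$-th meridian to $\e_r$ for every $r$. Equivalently, its restrictions to $X$ and $X'$ are homotopic to $f_L$ and $f_{L'}$. Condition (c) means that some admissible map extends over a compact oriented $4$--manifold with boundary $M$.

For any CW complex $Y$, the homomorphism $\Omega_3(Y)\to H_3(Y)$ given by the fundamental class is an isomorphism, because the oriented bordism groups of a point vanish in degrees $1$, $2$ and $3$~\cite{CF64}. So (c) is equivalent to the following condition:
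\begin{equation}\label{star}
f_*[M]=0\in H_3(\T)\quad\text{for some admissible map } f. \tag{$*$}
\end{equation}
Our main computation finds all the classes $f_*[M]$. In its statement, $\mu(\Sigma)\in\bigwedge^3H$ has the Mellor--Melvin integers of $\Sigma$ as its coordinates.

\begin{theorem}\label{thm:coset}
Let $L$ and $L'$ have equal linking numbers. For any surface systems $\Sigma$ and $\Sigma'$ for them, and any base points on their components,
\[ \{f_*[M]\mid f \text{ admissible}\}=\mu(\Sigma)-\mu(\Sigma')+V. \]
\end{theorem}

\subsection{Earlier work}

The only earlier proof of Theorem~\ref{thm:main} that we know is the one in~\cite{DNOP}, and we keep its framework. The double exterior, the reduction to \eqref{star}, and the use of Cochran's collapse map~\cite{Coc90} all come from there. That proof evaluates $f_*[M]$ when the two surface systems match along the boundary. It uses finger moves and tubing to make them match, and torus sums to realise $V$. For (d), it passes to C-complexes, expresses the longitudes in terms of clasps, and uses Milnor's presentation and the Magnus expansion.

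We need none of these steps. We leave the surface systems as they are and join their collapse maps by a straight-line homotopy, whose area produces both the integers $m_{ijk}$ and the subgroup $V$. The description of the summands of $m_{ijk}$ as line integrals is due to Amundsen, Anderson, Davis and Guyer~\cite[Theorem 7]{AADG}.

We compare (d) directly with \eqref{star}, without using surfaces. The idea of controlling lower central quotients by classes in $H_3$ appears in the work of Orr~\cite{Orr89}, Cochran--Gerges--Orr~\cite{CGO01} and Cha--Orr~\cite{CO}. Stees~\cite{Ste} gives a general criterion of this kind for isomorphisms that preserve peripheral data. The case required here has a brief direct proof.

For (c)$\implies$(a) we claim no new idea. Section~\ref{sec:surgery} condenses the argument of~\cite[Section 4]{DNOP}, which combines handle trading from~\cite{CGO01} with an observation of Davis and Roth~\cite{DR}.

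\subsection{Outline of the proof of Theorem~\ref{thm:main}}

Section~\ref{sec:systems} gives the definitions. In Section~\ref{sec:maps} we prove Theorem~\ref{thm:coset}. It shows at once that $\mu(L)$ is well defined and that (a)$\implies$(b)$\iff$(c). Section~\ref{sec:surgery} proves (c)$\implies$(a), and Section~\ref{sec:lcs} proves (c)$\iff$(d).

\begin{convention}
Manifolds are smooth and oriented, and coefficients are integral unless specified. From now on $L$ and $L'$ have the same linking numbers $\ell_{ij}=\lk(K_i,K_j)$, and $\ell_{ii}=0$. The class of the $r$-th longitude in $H$ is $\ell_r=\sum_i\ell_{ir}\e_i$. The coordinates on $\R^n$ are $x_1,\dots,x_n$, and $a_i\in H^1(\T)$ is the class of $dx_i$. Section numbers in~\cite{DNOP} refer to its first arXiv version.
\end{convention}

\section{Surface systems and their invariants}\label{sec:systems}

The definitions in this section are those of~\cite{MM03,DNOP}.

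\begin{definition}
A \emph{surface system} $\Sigma$ for $L$ consists of compact, oriented, possibly disconnected surfaces $\Sigma_1,\dots,\Sigma_n$, each embedded in $S^3$, with $\partial\Sigma_i=K_i$. They are required to be in general position, so they meet each other and $L$ transversely, and have at worst triple points, none of which lies on $L$.

Two surface systems are \emph{homeomorphic} if there is a homeomorphism $\bigcup\Sigma_i\to\bigcup\Sigma_i'$ that takes each $\Sigma_i$ to $\Sigma_i'$ and preserves the orientations of the surfaces, of the double curves $\Sigma_i\cap\Sigma_j$, and of the triple points $\Sigma_i\cap\Sigma_j\cap\Sigma_k$.
\end{definition}

Let $t_{ijk}$ be the signed number of points of $\Sigma_i\cap\Sigma_j\cap\Sigma_k$. A point is positive if the three positive normals, in this order, form a positive basis.

Choose a base point on each $K_r$, away from the other surfaces. Travel once around $K_r$ from it, and write down the letter $j^{\varepsilon}$ at each intersection of sign $\varepsilon$ with a surface $\Sigma_j$, $j\neq r$. The result is the \emph{clasp-word} $w_r$. For a word $w=j_1^{\varepsilon_1}\cdots j_d^{\varepsilon_d}$ and $i\ne j$, put
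\[ e_{ij}(w)=\sum_{p<q,\ j_p=i,\ j_q=j}\varepsilon_p\varepsilon_q . \]

\begin{definition}
Set $m_{ijk}=e_{ij}(w_k)+e_{jk}(w_i)+e_{ki}(w_j)$ and
\[ \mu(\Sigma)=\sum_{i<j<k}(m_{ijk}-t_{ijk})\,\e_i\wedge\e_j\wedge\e_k . \]
Let $V\subset\bigwedge^3H$ be spanned by the elements $\ell_r\wedge\e_s\wedge\e_r$, so that
\[ V=\Big\{\sum_r\ell_r\wedge u_r\wedge\e_r \Bigm| u_1,\dots,u_n\in H\Big\}. \]
The \emph{total Milnor quotient} is $\mathcal M=\bigwedge^3H/V$. The \emph{total Milnor invariant} $\mu(L)$ is the image of $\mu(\Sigma)$ in $\mathcal M$.
\end{definition}

\section{Maps from the double exterior}\label{sec:maps}

\begin{const}[Collapse map]
Choose tubular neighbourhoods $K_r\times D^2$ that meet $\Sigma_r$ in the product of $K_r$ with a radius, and meet the other surfaces in meridional discs. Give $T_r$ coordinates $(s,\theta)\in(\R/\Z)^2$, where $s$ runs along $K_r$ from its base point, $\theta$ runs along the meridian, and $\Sigma_r\cap T_r=\{\theta=\frac12\}$.

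Take a thin product neighbourhood of $\Sigma_i\cap X$ that meets $\partial X$ in coordinate annuli. Let $f_i\colon X\to\R/\Z$ be a smooth map that is zero outside this neighbourhood and wraps each positively oriented normal interval once around the circle, with $\Sigma_i\cap X$ the regular preimage of $\frac12$. Put $f_\Sigma=(f_1,\dots,f_n)\colon X\to\T$. We choose the $f_i$ so that on $T_r$ we have
\[ f_\Sigma(s,\theta)=\gamma_r(s)+h(\theta)\,\e_r . \]
Here $h$ is a fixed degree one map of the circle, and $\gamma_r\colon[0,1]\to\R^n$ is the lattice path that starts at $0$ and makes the step $\varepsilon\e_j$ for each successive letter $j^\varepsilon$ of $w_r$. This path ends at $\ell_r$.
\end{const}

\begin{lemma}\label{lem:integrals}
For distinct $i,j,k$ and any $r$,
\[ \int_{\gamma_r}x_i\,dx_j=e_{ij}(w_r) \qquad\text{and}\qquad \int_X f_\Sigma^*(dx_i\wedge dx_j\wedge dx_k)=t_{ijk}. \]
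\end{lemma}

\begin{proof}
Only the steps coming from letters $j^{\pm1}$ contribute to the first integral. During such a step, $x_i$ is the signed number of earlier letters $i^{\pm1}$.

At each point of $\partial X$ at most two coordinates of $f_\Sigma$ are nonzero. So $(f_i,f_j,f_k)$ maps $\partial X$ into the complement of the open cube $(0,1)^3\subset(\R/\Z)^3$, and its degree over that cube is constant. This degree equals the second integral. At the centre of the cube it is $t_{ijk}$.
\end{proof}

\begin{const}[Straight-line gluing]
Let $u=(u_1,\dots,u_n)\in H^n$. Define $f_u\colon M\to\T$ to be $f_\Sigma$ on $X$ and $f_{\Sigma'}$ on $X'$. On $T_r\times[0,1]$, with $\tau$ the interval coordinate, define it to be
\[ g(s,\tau)+h(\theta)\,\e_r, \qquad\text{where}\quad g(s,\tau)=(1-\tau)\,\gamma_r(s)+\tau\,\big(\gamma_r'(s)+u_r\big). \]
The paths $\gamma_r$ and $\gamma_r'$ both run from $0$ to $\ell_r$, so $g(1,\tau)=g(0,\tau)+\ell_r$. Hence $f_u$ is well defined. It is piecewise smooth and admissible.
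\end{const}

\begin{proof}[Proof of Theorem~\ref{thm:coset}]
First we show that every admissible map is homotopic to some $f_u$. A map to $\T$ is determined up to homotopy by its effect on $H_1$. By the Mayer--Vietoris sequence, $H_1(M)$ is generated by the meridians and by loops $c_2,\dots,c_n$, where $c_r$ passes from $X$ to $X'$ along the arc $s=\theta=0$ of $T_r\times[0,1]$ and returns along the corresponding arc of $T_1\times[0,1]$. Since
\[ (f_u)_*[c_r]=(f_0)_*[c_r]+u_r-u_1, \]
the values on the $c_r$ can be prescribed freely by the choice of $u$.

It now suffices to prove that
\begin{equation}\label{eq:formula}
(f_u)_*[M]=\mu(\Sigma)-\mu(\Sigma')+\sum_r\ell_r\wedge u_r\wedge\e_r .
\end{equation}
For $i<j<k$, the coefficient of $\e_i\wedge\e_j\wedge\e_k$ on the left is the integral over $M$ of $\eta=f_u^*(dx_i\wedge dx_j\wedge dx_k)$. By Lemma~\ref{lem:integrals}, the pieces $-X$ and $X'$ contribute $-t_{ijk}+t'_{ijk}$.

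Consider $T_r\times[0,1]$. The coordinate $\tau$ increases towards $X'$, that is, radially away from $K_r'$, so $(s,\tau,\theta)$ is positively oriented. As $g$ depends on only two variables, $\eta$ vanishes here unless $r\in\{i,j,k\}$. For $r=k$ we have $\eta=dg_i\wedge dg_j\wedge dh$, and Stokes' theorem gives
\[ \int_{T_k\times[0,1]}\eta=\int_{[0,1]^2}dg_i\wedge dg_j=\int_{\partial[0,1]^2}g_i\,dg_j . \]
Write $u_k=\sum_p u_{pk}\e_p$. By Lemma~\ref{lem:integrals}, the edge $\tau=0$ contributes $e_{ij}(w_k)$, and the edge $\tau=1$ contributes $-e_{ij}(w_k')-u_{ik}\ell_{jk}$. On the other two edges $g$ equals $\tau u_k+\ell_k$ and $\tau u_k$, so together they contribute $\ell_{ik}u_{jk}$. The total is
\[ e_{ij}(w_k)-e_{ij}(w_k')+(\ell_{ik}u_{jk}-u_{ik}\ell_{jk}). \]
The bracketed term is the coefficient of $\e_i\wedge\e_j\wedge\e_k$ in $\ell_k\wedge u_k\wedge\e_k$. The cases $r=i$ and $r=j$ follow by permuting $i,j,k$ cyclically. Adding all the contributions gives~\eqref{eq:formula}.
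\end{proof}

\begin{corollary}
The class $\mu(L)\in\mathcal M$ depends neither on the surface system nor on the base points.
\end{corollary}

\begin{proof}
Take $L'=L$. Then $M$ bounds $[0,1]\times X$, and projection followed by $f_L$ gives an admissible map with $f_*[M]=0$. By Theorem~\ref{thm:coset}, $\mu(\Sigma)-\mu(\Sigma')\in V$ for any two choices.
\end{proof}

\begin{proof}[Proof of (a)$\implies$(b)$\iff$(c)]
By Theorem~\ref{thm:coset}, (b) is equivalent to \eqref{star}, and hence to (c).

A homeomorphism of surface systems preserves each $t_{ijk}$. It also takes $K_r$ to $K_r'$ preserving orientation, and takes $K_r\cap\Sigma_j$ to $K_r'\cap\Sigma_j'$. The sign of a point of $K_r\cap\Sigma_j$ is determined by whether the oriented double curve $\Sigma_r\cap\Sigma_j$ begins or ends there, so these signs are preserved too. For corresponding base points the clasp-words therefore agree, and $\mu(\Sigma)=\mu(\Sigma')$.
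\end{proof}

\section{Surgery}\label{sec:surgery}

We use two standard facts about handles~\cite[Chapter 4]{GS99}. A connected $4$--dimensional cobordism between nonempty $3$--manifolds, which is a product along their boundaries, has a handle decomposition with handles of index $1$, $2$ and $3$ only, attached in that order. A $2$--handle whose attaching circle meets the belt sphere of a $1$--handle transversely in one point cancels that $1$--handle.

\begin{lemma}\label{lem:surgery}
If (c) holds, then there are a link $J\subset X$, all of whose components are null-homologous in $X$, and an orientation-preserving embedding $S^3\sm\nu J\to S^3$ that takes $L$ to $L'$.
\end{lemma}

\begin{proof}
Let $W$ be a connected $4$--manifold with boundary $M$, and let $F\colon W\to\T$ extend an admissible map. Regard $W$ as a cobordism from $X$ to $X'$ and decompose it as above. Let $W_1$ be the union of $X\times[0,1]$ and the $1$--handles, and let $Y$ be its upper end.

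For each $1$--handle, choose a circle in $Y$ that runs over it once and avoids the others. Since $F_*\colon H_1(X)\to H$ is onto, we may add a loop in $X$ to each circle to make its image in $H$ zero. Take the circles to be disjoint and embedded, and form $Z$ by attaching $2$--handles to $Y\times[0,1]$ along them, with any framings. Then $F|_Y$ extends over $Z$. The new handles cancel the $1$--handles, so $W_1\cup_YZ\cong X\times[0,1]$. Thus $Z$, turned upside down, is a cobordism from $X$ to $Y$ that has only $2$--handles. Substitute it for $W_1$. The map on $M$ is still admissible, since this can be checked on meridians in $\partial X'$.

Seen from $X'$, the $3$--handles are $1$--handles, and we remove them in the same way. Now $W$ consists of $X\times[0,1]$ and $2$--handles attached along a link $J\subset X$. Each component of $J$ bounds a disc in $W$, so it is killed by $F_*$. As $F_*$ is injective on $H_1(X)$, the component is null-homologous in $X$.

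Finally, $X'$ is the result of surgery on $J$. So $X\sm\nu J$ embeds in $X'$, preserving orientation and extending the identification $\partial X=\partial X'$. This identification extends to a diffeomorphism $(\nu L,L)\to(\nu L',L')$.
\end{proof}

\begin{proof}[Proof of (c)$\implies$(a)]
Take $J$ as in Lemma~\ref{lem:surgery}. Each $K_i$ has linking number zero with every component of $J$. So it is null-homologous in $S^3\sm\nu J$, and bounds an embedded oriented surface in the interior of that manifold. Put these surfaces in general position to obtain a surface system for $L$. The embedding of Lemma~\ref{lem:surgery} carries it to a homeomorphic surface system for $L'$.
\end{proof}

\section{Central extensions}\label{sec:lcs}

Put $N=\pi/\pi_3$ and $N'=\pi'/\pi'_3$, and identify both abelianisations with $H$ using the meridians. Let $q\colon BN\to\T$ induce the abelianisation of $N$. We need two standard facts.
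\begin{enumerate}[(i)]
\item Central extensions $E$ of a group $G$ by an abelian group $A$ are classified by elements $\kappa\in H^2(BG;A)$~\cite[Chapter IV]{Bro82}. For a map $f$ from a connected complex $Y$ to $BG$, the homomorphism $f_*\colon\pi_1(Y)\to G$ lifts to $E$ if and only if $f^*\kappa=0$.
\item A class in $H^2(X;A)$ is zero if it vanishes on every $T_r$. Indeed, $H_1(X)$ is free and the boundary tori generate $H_2(X)$. The same holds for $X'$.
\end{enumerate}

\begin{lemma}\label{lem:vanish}
The homomorphism $q_*\colon H_3(BN)\to H_3(\T)$ is zero.
\end{lemma}

\begin{proof}
Up to sign, $f_L$ sends $[T_r]$ to $\e_r\wedge\ell_r\in H_2(\T)$. Suppose that $\omega\in H^2(\T)$ vanishes on all these classes. Then $f_L^*\omega=0$ by (ii), so $\pi\to H$ lifts to the central extension of $H$ with class $\omega$. That extension is nilpotent of class at most two, so the lift factors through $N$. Therefore $q^*\omega=0$ by (i). (This is a form of Stallings' exact sequence~\cite{Sta65}.)

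Let $z\in H_3(BN)$, fix distinct $i,j,k$, and put $d=\langle a_ia_ja_k,q_*z\rangle$. We must show that $d=0$. For every $\omega$ as above we have $\langle\omega a_k,q_*z\rangle=0$. Observe that
\[ \langle a_ia_j,\ \e_r\wedge\ell_r\rangle=\ell_{ij}(\delta_{ir}-\delta_{jr}). \]
If one of $\ell_{ij},\ell_{jk},\ell_{ki}$ is zero, we may assume after a cyclic permutation that it is $\ell_{ij}$. Then we can take $\omega=a_ia_j$, and $d=0$. Otherwise take
\[ \omega=\ell_{jk}\ell_{ki}\,a_ia_j+\ell_{ki}\ell_{ij}\,a_ja_k+\ell_{ij}\ell_{jk}\,a_ka_i , \]
whose value on $\e_r\wedge\ell_r$ telescopes to zero. Then $\ell_{jk}\ell_{ki}\,d=0$, and again $d=0$.
\end{proof}

\begin{proof}[Proof of (d)$\implies$(c)]
Use the isomorphism in (d) to identify $N'$ with $N$. The projections of $\pi$ and $\pi'$ to $N$ give maps $X\to BN$ and $X'\to BN$. On each $T_r$ these induce conjugate homomorphisms of fundamental groups, so they are homotopic there. Using the homotopies on $\partial X\times[0,1]$, we obtain a map $\phi\colon M\to BN$. The composite $q\phi$ is admissible, and $q_*\phi_*[M]=0$ by Lemma~\ref{lem:vanish}. This is \eqref{star}.
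\end{proof}

\begin{proof}[Proof of (c)$\implies$(d)]
Collapse the collar, so that $X\cap X'=\bigcup T_r$, and base all fundamental groups at a point $p\in T_1$. Let $f$ be as in \eqref{star}. The group $N$ is a central extension of $H$ by $A=\pi_2/\pi_3$, with some class $\kappa\in H^2(\T;A)$.

We claim that $f^*\kappa=0$. This class vanishes on $X$ by (i), so it comes from
\[ H^2(M,X;A)\cong H^2(X',\partial X';A)\cong H_1(X';A). \]
Hence its Poincar\'e dual $f^*\kappa\cap[M]$ is the image of some $y\in H_1(X';A)$. Now
\[ f_*y=f_*\big(f^*\kappa\cap[M]\big)=\kappa\cap f_*[M]=0, \]
and $f_*\colon H_1(X';A)\to H_1(\T;A)$ is an isomorphism. So $y=0$, proving the claim.

By (i), $f_*$ lifts to a homomorphism $\rho\colon\pi_1(M)\to N$. Its restrictions to $\pi$ and $\pi'$ induce homomorphisms $\sigma\colon N\to N$ and $\sigma'\colon N'\to N$, each inducing the identity of $H$. Exchanging the roles of $L$ and $L'$ gives a homomorphism $\sigma''\colon N\to N'$ with the same property.

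An endomorphism of $N$ that induces the identity of $H$ changes each element by a central element. It therefore fixes all commutators, so it is the identity on $A$, and it is an automorphism by the five lemma. The same applies to $N'$. Thus $\sigma$, $\sigma'\sigma''$ and $\sigma''\sigma'$ are automorphisms, and $\sigma'$ is an isomorphism.

Choose paths $\beta_r$ in $X$ and $\beta_r'$ in $X'$ from $p$ to a common point of $T_r$. Since $\rho(\pi')=N$, we can precede $\beta_r'$ by a loop in $X'$ so that $\rho$ kills the loop $\beta_r(\beta_r')^{-1}$. This loop conjugates $\mu_r'$ to $\mu_r$ and $\lambda_r'$ to $\lambda_r$ in $\pi_1(M)$. Hence $\rho(\mu_r)=\rho(\mu_r')$ and $\rho(\lambda_r)=\rho(\lambda_r')$, and $(\sigma')^{-1}\sigma$ is the isomorphism required in (d).
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
Lemma~\ref{lem:vanish} avoids a point that needs care when (d) is treated with the Magnus expansion. A word representing $\lambda_k$ in $N$ may be multiplied by the relator $[\mu_i,\lambda_i]$, and this changes its $X_iX_j$--coefficient by $\pm\ell_{ij}$. The formula for that coefficient in~\cite[Section 6]{DNOP} is derived for a particular word, and does not hold for all representing words when $\ell_{ij}\neq0$. The argument above involves no choice of words.
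\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:four}]
Let $\phi\colon M\to BN$ be as in the proof of (d)$\implies$(c). The group $\pi/\pi_4$ is a central extension of $N$ by $C=\pi_3/\pi_4$. By (i), the pullback of its class under $\phi$ vanishes on $X$. So it vanishes on the boundary tori, and hence on $X'$ by (ii). Thus $\pi'\to N$ lifts to a homomorphism $\pi'\to\pi/\pi_4$, which sends $\mu_r'$ to $\mu_rz_r$ for some $z_r\in C$. Multiply it by the homomorphism $\pi'\to H\to C$ given by $\mu_r'\mapsto z_r^{-1}$. We obtain a homomorphism $\pi'/\pi_4'\to\pi/\pi_4$ with $\mu_r'\mapsto\mu_r$, and by symmetry one in the other direction with $\mu_r\mapsto\mu_r'$. The meridians generate these nilpotent groups, because they generate the abelianisations. So the two homomorphisms are inverse to each other.
\end{proof}

\end{document}
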